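\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathsf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm M_{m\times n}(\R)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
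\DeclareMathOperator{\dist}{dist}

\title{The exact order of the error in the Doeblin--Lenstra law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh proved the Doeblin--Lenstra law for best approximations of $m\times n$ matrices with error $O(N^{-1/2}\log^{3/2+\e}N)$, for differentiable test functions and for measures satisfying effective equidistribution of all orders. We show that the true order of the error is $(\log\log N/N)^{1/2}$. This holds for all these measures, in all dimensions, for all norms, and for every non-constant test function of bounded variation. The upper bound also holds for the discrepancy, and it needs only single equidistribution. The lower bound rests on a proof that the limiting variance vanishes only for constants. For Lebesgue measure, and for self-similar measures on $\R^m$ with arbitrary contraction ratios, we also obtain the exact constants and a Donsker theorem.
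\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p_k/q_k$ be the continued fraction convergents of an irrational number $\theta$. The approximation coefficients
\[
\Theta_k=q_k|q_k\theta-p_k|
\]
lie in $(0,1)$. This paper determines how fast they approach their limiting distribution. Throughout, we write
\[
\LL(N)=\sqrt{2N\log\log N}.
\]

\subsection{The Doeblin--Lenstra Law}
For almost every $\theta$, the sequence $(\Theta_k)$ equidistributes with respect to the measure
\[
d\nu(z)=\frac{\min(1,z^{-1}-1)}{\log 2}\,dz .
\]
This law goes back to Doeblin and Lenstra, and was proved by Bosma, Jager and Wiedijk \cite{BJW}. For a test function $F$, put
\[
\cE_N(F)=\sum_{k=1}^NF(\Theta_k)-N\nu(F).
\]
Aggarwal and Ghosh \cite{AG} showed that $\cE_N(F)=O(N^{1/2}\log^{3/2+\e}N)$ almost surely when $F$ has bounded derivative. The sharp statement is as follows.

\begin{thm}\label{thm:i1}
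There is a seminorm $\sigma$ on the functions of bounded variation on $[0,1]$ such that, for Lebesgue-almost every $\theta$ and all such functions $F$,
\begin{equation}\label{eq:lil}
\limsup_{N\to\infty}\frac{\cE_N(F)}{\LL(N)}=\sigma(F).
\end{equation}
Moreover, $\sigma(F)>0$ unless $F$ is almost everywhere constant.
\end{thm}

Limit theorems of this type are classical for the Gauss map; see Philipp and Stackelberg \cite{PS} and Samur \cite{Sa}. The main point of Theorem \ref{thm:i1} is its last sentence: no non-constant test function converges faster.

\subsection{Fractal Measures}
The bound of \cite{AG} holds also for non-atomic self-similar measures on $\R$ whose maps share one contraction ratio. Its proof builds on the effective equidistribution theorem of B\'enard, He and Zhang \cite{BHZ1}. As noted in \cite{AG2}, their later work \cite{BHZ2} makes the method available on $\R^m$, again with a common ratio. We need no condition on the ratios.

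\begin{thm}\label{thm:i2}
Let $\mu$ be a non-atomic self-similar measure on $\R$ generated by finitely many contracting similarities. Then \eqref{eq:lil} holds for $\mu$-almost every $\theta$ and all $F$ of bounded variation, with the same seminorm $\sigma$.
\end{thm}

The version for $\R^m$ is in Section \ref{sec:main}.

\subsection{Higher Dimensions}
Fix arbitrary norms on $\R^m$ and $\R^n$, and let $\theta\in\Mat$. A pair $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ is a \emph{best approximation} if $\pm(p,q)$ are the only such pairs $(p',q')$ with
\[
\|p'+\theta q'\|\le\|p+\theta q\|,\qquad \|q'\|\le\|q\|.
\]
List these pairs up to sign as $(p_k,q_k)$, by increasing $\|q_k\|$, and put
\[
\Theta_k=\|p_k+\theta q_k\|^m\|q_k\|^n.
\]
There is again an almost sure limit law $\nu$ \cite{CC,SW,AG3}. Its support is an interval $[0,z_*]$ (Lemma \ref{lem:range}). Define $\cE_N(F)$ as before, and let
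\[
D_N=\sup_{I\text{ an interval}}|\cE_N(\one_I)|.
\]

The general theorem of Aggarwal and Ghosh \cite[Thm.~2.7]{AG} gives the error $O(N^{1/2}\log^{3/2+\e}N)$ for every measure satisfying their Condition (EMEI), which asks for effective equidistribution of all orders. Our main result gives the true order under the same hypothesis.

\begin{thm}\label{thm:i3}
Let $m,n\ge1$, and let $\mu$ be a measure on $\Mat$ satisfying \textup{(EMEI)}, for instance Lebesgue measure on the unit cube. Let $F$ have bounded variation on $[0,z_*]$, and suppose that $F$ is not almost everywhere constant. Then, for $\mu$-almost every $\theta$,
\[
0<\limsup_{N\to\infty}\frac{|\cE_N(F)|}{\LL(N)}<\infty,
\qquad
0<\limsup_{N\to\infty}\frac{D_N}{\LL(N)}<\infty .
\]
\end{thm}

In fact we use only the first-order case of (EMEI).

\subsection{Strategy of Proof}
We take from \cite{AG,AG2} the description of $\cE_N(F)$ as a Birkhoff sum on the space of lattices, and the observation that the observable is continuous on average.

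For Haar measure and for self-similar measures, we approximate these sums by martingales, following Gordin \cite{Go}. Self-similarity enters as in \cite{SiW,BHZ1,AG}. Uniformity over intervals comes from dyadic chaining, as in Philipp's work on lacunary sequences \cite{Ph}. For earlier limit theorems and pointwise rates for diagonal flows, see \cite{LB,Do,DFV,KSW,BG,Li}.

For a general measure we use a different argument. Exponential equidistribution at the single time $t$ already controls the whole orbit segment from time $t$ to time $(1+c)t$, for a small $c>0$. Estimates for Haar measure can therefore be transferred to $\mu$ along a geometric sequence of blocks.

The hardest step is the positivity of the variance. If the variance vanishes, then the sum of $F-\nu(F)$ over all minimal vectors of a lattice vanishes in a weak sense. As in Liv\v sic theory for partially hyperbolic systems \cite{KK}, we take differences of this identity in stable and unstable directions. For $m=n=1$ this gives a contraction inequality for the measure $z^2\,dF(z)$. For $m+n\ge3$ we study the jump of the sum across a hypersurface on which a vector ceases to be minimal. We obtain a functional equation with finitely many terms, which forces $F$ to be analytic and then constant.

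\section{Main results}\label{sec:main}

\subsection{Equidistribution conditions}
Put $d=m+n$ and $G=\SL_d(\R)$. Let $\X$ be the space of unimodular lattices in $\R^d$, with Haar probability measure $\mu_\X$. Write
\[
u(\theta)=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix},\qquad
a_t=\begin{pmatrix}e^{nt/m}I_m&\\&e^{-t}I_n\end{pmatrix}.
\]
The norm $\|\cdot\|_{C^\ell}$ is the largest supremum of a derivative of order at most $\ell$, and $\inj$ is the injectivity radius.

\begin{defn}
For a probability measure $\mu$ on $\Mat$, consider the estimate
\begin{multline*}
\Big|\int F_0(\theta)\varphi(a_tu(\theta)\Lambda)\,d\mu(\theta)-\mu(F_0)\mu_\X(\varphi)\Big|\\
\le C\inj(\Lambda)^{-C}e^{-\delta t}\|F_0\|_{C^\ell}\|\varphi\|_{C^\ell}
\end{multline*}
for all $t>0$ and $\varphi\in C_c^\infty(\X)$, with fixed $C,\delta>0$ and $\ell\ge1$. We say that $\mu$ satisfies
\begin{itemize}
\item (EE) if it holds for $F_0=1$ and $\Lambda=\Z^d$;
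\item (EEW) if it holds for all smooth weights $F_0$ and $\Lambda=\Z^d$;
\item (EEU) if it holds for $F_0=1$ and all $\Lambda\in\X$.
\end{itemize}
\end{defn}

Condition (EMEI) of \cite{AG} asks for compact support and for an analogous estimate for products of $r$ functions on $\X$, for every $r$. Its case $r=1$ is (EEW).

We call $\mu$ \emph{self-similar} if it is the law of $\lim_l\Upsilon_1\circ\dots\circ\Upsilon_l(0)$, where the $\Upsilon_i$ are independent and identically distributed in a compact set of maps
\[
\theta\mapsto\rho\,O\theta O'+b,\qquad 0<\rho<1,\quad O\in\mathrm O(m),\quad O'\in\mathrm O(n).
\]
The ratio $\rho$ may vary from map to map.

\begin{rem}\label{rem:ex}
Condition (EEU), and hence (EE), is known in the following cases.
\begin{enumerate}
\item Lebesgue measure on the unit cube, which is self-similar. Indeed, \cite{KM2,KMi} give the estimate for Lebesgue measure with smooth weights of bounded support, once $t\gg1+|\log\inj(\Lambda)|$. It is trivial for smaller $t$, and one then smooths the indicator of the cube.
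\item Self-similar measures on $\R^m=\mathrm M_{m\times1}(\R)$ that are not supported on an affine hyperplane \cite[Thm.~1.2]{BHZ2}. The case $m=1$, with $n$ arbitrary, follows by passing to dual lattices.
\item Stationary measures on $\R^m$ of irreducible random similarities which have an exponential moment and contract only on average \cite{BHZ2}, and their images under uniformly non-degenerate $C^{1+\alpha}$ maps \cite{Sh}.
\end{enumerate}
\end{rem}

\subsection{Diophantine approximation}
As in \cite{AG}, we may also record directions. For non-zero $x\in\R^m$ and $y\in\R^n$, let
\[
\Theta(x,y)=\|x\|^m\|y\|^n,\qquad
\phi(x,y)=\Big(\Theta(x,y),\frac x{\|x\|},\frac y{\|y\|}\Big).
\]
A function $F$ on the product of $[0,z_*]$ and the two unit spheres is \emph{admissible} in either of two cases:
\begin{itemize}
\item it depends only on the first coordinate and has bounded variation;
\item it is Lipschitz and is unchanged when both directions change sign.
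\end{itemize}
The symmetry only reflects that we list best approximations up to sign. Put
\[
\cE_N(F)=\sum_{k=1}^NF\big(\phi(p_k+\theta q_k,q_k)\big)-N\nu(F).
\]
The mean $\nu(F)$ and the seminorm $\sigma(F)$ are defined in \eqref{eq:nusigma}. They do not depend on $\mu$.

\begin{thm}\label{thm:order}
Suppose that $\mu$ satisfies \textup{(EE)}. There is $C>0$ such that, for every admissible $F$ and $\mu$-almost every $\theta$,
\[
\limsup_{N\to\infty}\frac{|\cE_N(F)|}{\LL(N)}\le C\sigma(F),\qquad
\limsup_{N\to\infty}\frac{D_N}{\LL(N)}\le C.
\]
If $\mu$ satisfies \textup{(EEW)}, then the first upper limit is also at least $C^{-1}\sigma(F)$.
\end{thm}

\begin{thm}\label{thm:pos}
Let $m,n$ and the norms be arbitrary, and let $F:[0,z_*]\to\R$ have bounded variation. Then $\sigma(F)=0$ if and only if $F$ is almost everywhere constant.
\end{thm}

\begin{thm}\label{thm:exact}
Let $\mu$ be self-similar and satisfy \textup{(EEU)}, and let $\theta$ have law $\mu$.
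\begin{enumerate}
\item[(i)] For every admissible $F$ there is a standard Brownian motion $W$, on an enlarged probability space, such that almost surely
\[
\cE_N(F)=W(\sigma(F)^2N)+O(N^{9/20}).
\]
\item[(ii)] Almost surely, \eqref{eq:lil} holds for all $F:[0,z_*]\to\R$ of bounded variation simultaneously, and
\[
\limsup_{N\to\infty}\frac{D_N}{\LL(N)}=\sup_I\sigma(\one_I)\in(0,\infty).
\]
\item[(iii)] The processes $z\mapsto N^{-1/2}\cE_N(\one_{[0,z]})$ converge in law, in the Skorokhod space, to a continuous centred Gaussian process. Its covariance matrix at any distinct points of $(0,z_*)$ is positive definite.
\end{enumerate}
\end{thm}

\begin{rem}
Theorems \ref{thm:i1} and \ref{thm:i2} follow from Theorems \ref{thm:pos} and \ref{thm:exact} and Remark \ref{rem:ex}. Theorem \ref{thm:i3} follows from Theorems \ref{thm:order} and \ref{thm:pos}.
\end{rem}

\begin{rem}
Without self-similarity we determine the upper limits only up to a factor depending on $\mu$. For singular self-similar measures with $m,n\ge2$, (EEU) remains a hypothesis, as in \cite[Thm.~2.3]{AG}. Finally, Theorem \ref{thm:pos} does not extend to all admissible functions: for $m=n=1$ the product of the two signs alternates, so its variance is zero.
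\end{rem}

\section{Notation}

Put $\kappa=d/m$, so that $a_tu(\theta)a_{-t}=u(e^{\kappa t}\theta)$. The letters $c,C,\delta$ denote positive constants that may change from line to line. Give $G$ the right-invariant metric induced by the Hilbert--Schmidt norm, and let $G_\e$ be the open $\e$-ball about the identity. For a Borel function $f$ on $\X$, set
\begin{gather*}
\osc_\e f(\Lambda)=\sup_{g,g'\in G_\e}|f(g\Lambda)-f(g'\Lambda)|,\\
\|f\|_*=\sup|f|+\sup_{\e>0}\e^{-1}\mu_\X(\osc_\e f).
\end{gather*}
We call $f$ \emph{regular} if $\|f\|_*<\infty$. This is the class used in \cite[Thm.~5.1]{AG2}. The norm is submultiplicative, and $\|f\circ a_t\|_*\le e^{\kappa|t|}\|f\|_*$.

\begin{lem}\label{lem:smooth}
Let $f:\X\to[0,1]$ be regular and $0<\e<1$. There are $f^\pm:\X\to[0,1]$, with $f^-$ and $1-f^+$ in $C_c^\infty(\X)$, such that $f^-(\Lambda)\le f(g\Lambda)\le f^+(\Lambda)$ for $g\in G_\e$, and
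\[
\|f^\pm\|_{C^\ell}\ll\e^{-\ell},\qquad \mu_\X(f^+-f^-)\ll\e(1+\|f\|_*).
\]
\end{lem}

\begin{proof}
Multiply $\inf_{g\in G_{2\e}}f(g\,\cdot)$ by the indicator of a compact set of measure at least $1-\e$, and convolve with a standard mollifier supported in $G_\e$. This gives $f^-$. Put $f^+=1-(1-f)^-$.
\end{proof}

The flow $a_t$ mixes exponentially on $C_c^\infty(\X)$, with constants controlled by $C^\ell$ norms \cite{KM1}. Lemma \ref{lem:smooth} with $\e=e^{-c|t|}$ and $c$ small therefore gives
\begin{equation}\label{eq:mix}
|\Cov_{\mu_\X}(f\circ a_t,f')|\ll e^{-\delta|t|}\|f\|_*\|f'\|_*.
\end{equation}
In the same way, (EE) implies
\begin{equation}\label{eq:ee}
\Big|\int f(a_tu(\theta)\Z^d)\,d\mu(\theta)-\mu_\X(f)\Big|\ll e^{-\delta t}\|f\|_*.
\end{equation}
For integers $T\ge0$, write
\[
S_Tf=\sum_{0\le k<T}f\circ a_k,\qquad
\varsigma(f)^2=\sum_{k\in\Z}\Cov_{\mu_\X}(f\circ a_k,f).
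\]
If $\|f\|_*\ll1$, each covariance is also $O(\|f\|_{L^1})$, and so \eqref{eq:mix} yields
\begin{equation}\label{eq:var}
\Var_{\mu_\X}(S_Tf)=\varsigma(f)^2T+O(1),\qquad \varsigma(f)^2\ll\|f\|_{L^1}^{1/2}.
\end{equation}
In particular, $\varsigma$ is a seminorm.

We use Siegel's formula \cite{Si}: the $\mu_\X$-mean of the sum of a function over the non-zero lattice vectors is its Lebesgue integral. For $d\ge3$, Rogers' formula \cite{Ro} says the same for sums over linearly independent pairs, and it shows that the number of lattice points in a ball belongs to $L^2(\mu_\X)$.

\section{The function \texorpdfstring{$f_F$}{f}}

The \emph{box} of $v=(x,y)\in\R^m\times\R^n$ is
\[
C_v=\{(x',y'):\|x'\|\le\|x\|,\ \|y'\|\le\|y\|\}.
\]
A vector $v=(x,y)$ of a lattice $\Lambda$ is \emph{minimal} if $x\ne0$, $y\ne0$ and $\Lambda\cap C_v=\{0,\pm v\}$. This is an open condition. Both minimality and $\phi$ are invariant under $a_t$. Let $z_*$ be the supremum of $\Theta$ over minimal vectors of unimodular lattices; it is finite by Minkowski's theorem. Following \cite{AG}, define
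\[
f_F(\Lambda)=\frac12\sum_{\substack{v=(x,y)\in\Lambda\text{ minimal}\\1\le\|y\|<e}}F(\phi(v)).
\]
The next lemma is essentially in \cite{AG,AG2}. We include the proof because we allow bounded variation.

\begin{lem}\label{lem:reg}
If $F$ is admissible, then $f_F$ is regular. If $F$ is a function of $\Theta$ with total variation $\mathrm{TV}(F)$, then $\|f_F\|_*\ll\sup|F|+\mathrm{TV}(F)$.
\end{lem}

\begin{proof}
Among the vectors in the sum, let $(x_1,y_1)$ have the largest $\|x_1\|$. If there were more than $C$ terms, two of the vectors would have a difference $(x,y)$ with $\|x\|<\|x_1\|$ and $\|y\|<1$. This contradicts minimality. So the number of terms is bounded.

Let $\e$ be small. The relevant vectors and their boxes lie in a fixed ball, in which $G_\e$ moves points by $O(\e)$. The set of vectors counted is unchanged under $G_\e$ unless this ball contains one of the following:
\begin{itemize}
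\item a non-zero vector of $\Lambda$ with $\|x\|\ll\e$, or with $\|y\|$ within $O(\e)$ of $1$ or $e$;
\item two independent vectors of $\Lambda$ whose $x$-norms, or whose $y$-norms, differ by $O(\e)$.
\end{itemize}
The first event has measure $O(\e)$ by Siegel's formula. For $d\ge3$, so does the second, by Rogers' formula. For $d=2$, the sum or the difference of the two vectors lies within $O(\e)$ of an axis, and Siegel's formula applies again.

Outside these events, $\osc_\e f_F$ is at most the sum, over the vectors counted, of the oscillations of $F\circ\phi$ at scale $C\e$. By Siegel's formula it suffices to integrate this oscillation over $\{\|x\|\le C,\ 1\le\|y\|\le e\}$. In the Lipschitz case the integral is $O(\e)$, since the oscillation of $x/\|x\|$ has integral $O(\e)$. In the other case it is $O(\e\,\mathrm{TV}(F))$, since $\Theta$ maps Lebesgue measure on this region to a measure of bounded density.
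\end{proof}

We can now define
\begin{equation}\label{eq:nusigma}
\gamma=\mu_\X(f_1),\quad \nu(F)=\frac{\mu_\X(f_F)}\gamma,\quad
\bar f_F=f_F-\nu(F)f_1,\quad \sigma(F)=\frac{\varsigma(\bar f_F)}{\sqrt\gamma}.
\end{equation}
For an interval $I$, we write $\nu(I)$, $f_I$ and $\bar f_I$ when $F=\one_I$. By Siegel's formula, $\nu(I)\ll|I|$.

\begin{lem}\label{lem:range}
Every $z\in(0,z_*)$ equals $\Theta(v)$ for a minimal vector $v$ of some unimodular lattice.
\end{lem}

\begin{proof}
Let $v$ be minimal in $\Lambda\in\X$. Choose a linear form $\xi$ with $\xi(v)=1$ and $|\xi|\le1$ on $C_v$. For $0<s\le1$, the map $P_sw=sw+(1-s)\xi(w)v$ fixes $v$, sends $C_v$ into itself, and has determinant $s^{d-1}$. Thus $v$ is minimal in $P_s^{-1}\Lambda$. Rescaling this lattice to covolume one gives the value $s^{d-1}\Theta(v)$.
\end{proof}

\begin{lem}\label{lem:corr}
Let $N(T)=\#\{k:\|q_k\|<e^T\}$. Then $N(T)=S_Tf_1(u(\theta)\Z^d)+O(1)$. If $\theta$ has infinitely many best approximations and $N(T)\le N\le N(T+1)$, then
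\[
\cE_N(F)=S_T\bar f_F(u(\theta)\Z^d)+O(\sup|F|).
\]
\end{lem}

\begin{proof}
A minimal vector $(p+\theta q,q)$ gives a best approximation. Conversely, let $(p,q)$ be a best approximation with $\|q\|\ge C$. By Minkowski's theorem, $p+\theta q$ is shorter than every non-zero vector of $\Z^m$. So $(p+\theta q,q)$ is minimal, unless $p+\theta q=0$ and the sequence ends there. Finally, $f_F\circ a_k$ counts the boundedly many minimal vectors with $e^k\le\|q\|<e^{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:prob}

In this section $\mu$ is self-similar and satisfies (EEU), and $\theta=\lim_l\Upsilon_1\circ\dots\circ\Upsilon_l(0)$. We study $\Lambda_t=a_tu(\theta)\Lambda$ in two cases at once: either $\Lambda=\Z^d$, or $\Lambda$ has law $\mu_\X$ and is independent of the $\Upsilon_i$. In the second case $\Lambda_0$ has law $\mu_\X$. Since we may take $\mu$ to be Lebesgue measure, the results for Haar measure are unconditional.

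\subsection{A filtration}
For an integer $s\ge0$, stop the sequence $(\Upsilon_i)$ when the product of the ratios is first at most $e^{-\kappa s}$. Let $\cF_s$ be generated by $\Lambda$ and the stopped sequence. For $s<0$, let $\cF_s$ be trivial.

\begin{lem}\label{lem:filt}
For regular $f$ and integers $s,t\ge0$,
\begin{align}
\big\|\E[f(\Lambda_t)|\cF_s]-\mu_\X(f)\big\|_1&\ll e^{-\delta(t-s)}\|f\|_*&&(s\le t),\label{eq:P1}\\
\big\|\E[f(\Lambda_t)|\cF_s]-f(\Lambda_t)\big\|_1&\ll(e^{-\delta(s-t)}+e^{-\delta t})\|f\|_*&&(s\ge t).\label{eq:P2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $0\le f\le1$, that $\|f\|_*\le1$, and that $|t-s|$ and $t$ are large. Write $\theta=e^{-\kappa s'}O\theta'O'+b$. Here $s'\in[s,s+C]$, $O$, $O'$ and $b$ are $\cF_s$-measurable, while $\theta'$ has law $\mu$ and is independent of $\cF_s$. The orthogonal matrix $o=\operatorname{diag}(O,(O')^{-1})$ acts on $\X$ preserving $\mu_\X$, and
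\[
\Lambda_t=o\,a_{t-s'}u(\theta')\Lambda',\qquad \Lambda'=o^{-1}a_{s'}u(b)\Lambda .
\]

Let $\lambda_1$ denote the length of a shortest vector, and let $r\le1$. By Siegel's formula, the indicator of $\{\lambda_1<r\}$ has mean $O(r^d)$ and bounded norm $\|\cdot\|_*$. Hence $\PP(\lambda_1(\Lambda_s)<r)\ll r^d$ in the Haar case. If $\Lambda=\Z^d$, this probability is $O(r^d+e^{-\delta s})$ by \eqref{eq:ee}, and it vanishes for $r<ce^{-s}$. Now $\lambda_1(\Lambda')\asymp\lambda_1(\Lambda_s)$, and $\inj\gg\lambda_1^d$ (see \cite{KM2}). In both cases, therefore, $\PP(\inj(\Lambda')<r)\ll r^c$ uniformly in $s$.

Apply (EEU) at $\Lambda'$ to the functions $f^\pm\circ o$ given by Lemma \ref{lem:smooth}. The left side of \eqref{eq:P1} is then
\[
\ll\e+r^c+\e^{-\ell}r^{-C}e^{-\delta(t-s)}.
\]
Taking $\e=r=e^{-c'(t-s)}$ with $c'$ small proves \eqref{eq:P1}.

For $s\ge t$, the $\cF_s$-measurable lattice $a_tu(b)\Lambda$ lies in $G_\e\Lambda_t$ whenever $\e\ge Ce^{-\kappa(s-t)}$. So the left side of \eqref{eq:P2} is at most
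\[
2\,\E(f^+-f^-)(\Lambda_t)\ll\e+\e^{-\ell}e^{-\delta t}.
\]
Take $\e=\max(Ce^{-\kappa(s-t)},e^{-c't})$.
\end{proof}

\subsection{Martingale approximation}
Let $(M_t)$ be a martingale with $M_0=0$, and let $V_T$ be the sum of the conditional variances of its first $T$ increments. We use two standard results.
\begin{itemize}
\item Freedman \cite{Fr}: if the increments are bounded by $K$, then
\[
\PP\Big(\max_{t\le T}|M_t|\ge\lambda,\ V_T\le V\Big)\le2\exp\Big(-\frac{\lambda^2}{2V+2K\lambda}\Big).
\]
\item Strassen \cite[Thm.~4.4]{St}, in a special case: if the $t$-th increment is $O(\log^2(t+2))$ and $V_T/T$ tends almost surely to a positive constant, then on an enlarged space $M_T=W(V_T)+o(T^{3/8}\log T)$ almost surely.
\end{itemize}

\begin{prop}\label{prop:mart}
Let $\mu_\X(f)=0$ and $\|f\|_*\le1$, and put $\varsigma=\varsigma(f)$.
\begin{enumerate}
\item[(i)] For $T\ge T_0$ and $1\le r\le3\log T$, with $T_0$ independent of $f$,
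\[
\PP\Big(\max_{t\le T}|S_tf(\Lambda_0)|>3\sqrt{r(\varsigma^2T+T^{4/5})}\Big)\le3e^{-r}.
\]
\item[(ii)] On an enlarged space, $S_Tf(\Lambda_0)=W(\varsigma^2T)+O(T^{9/20})$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if its $L^1$ norm is $O_A(T^{-A})$ for every $A$, uniformly in $f$. Put $L_t=\lceil\log^2(t+2)\rceil$ and
\[
\xi_t=\E[f(\Lambda_t)|\cF_{t+L_t}]-\E[f(\Lambda_t)|\cF_{t-L_t}].
\]
By Lemma \ref{lem:filt}, $\|\xi_t-f(\Lambda_t)\|_1\ll_A(1+t)^{-A}$. Define the martingale
\[
M_s=\sum_{t\ge0}\big(\E[\xi_t|\cF_s]-\E[\xi_t|\cF_0]\big).
\]
We have $\E[\xi_t|\cF_s]=\xi_t$ if $t+L_t\le s$, and $\E[\xi_t|\cF_s]=0$ if $t-L_t\ge s$. Thus $M_s=\sum_{t<s}\xi_t+O(L_s)$, and the increments of $M$ are $O(L_s)$. Outside an event of negligible probability,
\begin{equation}\label{eq:SM}
\max_{t\le T}|S_tf(\Lambda_0)-M_t|\ll T^{1/10}.
\end{equation}

Define $V_T$ using the filtration $(\mathcal G_s)$ generated by $M$. We claim that, outside an event of negligible probability,
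\begin{equation}\label{eq:QV}
|V_T-\varsigma^2T|\le T^{4/5}.
\end{equation}
Put $L=L_T$ and $l=\lfloor T^{1/2}\rfloor$. Consider a block $[s,s+l)\subset[l,T]$, and let $s+L^2\le t\le t'<s+l$. Then
\[
\E[\xi_t\xi_{t'}|\cF_s]-\Cov_{\mu_\X}(f\circ a_{t'-t},f)
\]
is negligible. For $t'-t\le2L$, this follows from \eqref{eq:P1} applied to $f\cdot(f\circ a_{t'-t})$, whose norm is at most $e^{2\kappa L}$. For $t'-t>2L$, the first term is zero and the second is negligible by \eqref{eq:mix}.

The sum of these $\xi_t$ differs from $M_{s+l}-M_s$ by $O(L^2)$. By \eqref{eq:var} and Cauchy--Schwarz, we get, up to a negligible term,
\[
\E[(M_{s+l}-M_s)^2|\cF_s]=\varsigma^2l+O(l^{1/2}L^2).
\]
Conditioning on $\mathcal G_s$ gives the same estimate for $\E[V_{s+l}-V_s|\mathcal G_s]$. As $s$ runs over multiples of $l$, the variables $V_{s+l}-V_s$ minus these conditional means are $O(T/l)$ martingale differences of size $O(lL^2)$. By Azuma's inequality, their sum is at most $T^{4/5}/2$ in absolute value, outside an event of negligible probability. The other errors, including the first and last blocks, total $O(T^{3/4}L^2)$. This proves \eqref{eq:QV}.

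Part (i) follows from \eqref{eq:SM}, \eqref{eq:QV} and Freedman's inequality, with $V=\varsigma^2T+T^{4/5}$ and $\lambda=2\sqrt{rV}$. If $\varsigma=0$, then (i) and Borel--Cantelli give (ii). If $\varsigma>0$, apply Strassen's theorem, and note that \eqref{eq:QV} gives $W(V_T)-W(\varsigma^2T)=O(T^{2/5}\log T)$ almost surely.
\end{proof}

\subsection{Uniformity over intervals}

\begin{prop}\label{prop:chain}
For integers $J\ge0$, for $T\ge T_0(J)$ and for $1\le r\le\log T$,
\[
\PP\Big(\sup_{\nu(I)\le2^{-J}}\max_{t\le T}|S_t\bar f_I(\Lambda_0)|>C2^{-J/11}\sqrt{rT}\Big)\le Ce^{-r}.
\]
\end{prop}

\begin{proof}
For each $j$, cut $[0,z_*]$ into $2^j$ intervals of equal $\nu$-measure, so that these partitions are nested. We call them the intervals of level $j$. Let $j_1=\lfloor\log_2T\rfloor$.

If $I$ has level $j\le j_1$, then $\|\bar f_I\|_*\ll1$ and $\|\bar f_I\|_{L^1}\ll2^{-j}$. By \eqref{eq:var},
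\[
\varsigma(\bar f_I)^2T+T^{4/5}\ll2^{-j/5}T.
\]
Apply Proposition \ref{prop:mart}(i) with $r+j$ in place of $r$. Outside an event of probability at most $\sum_j3\cdot2^je^{-r-j}\ll e^{-r}$, all these intervals satisfy
\[
\max_{t\le T}|S_t\bar f_I|\ll2^{-j/10}\sqrt{(r+j)T}.
\]
An interval of measure at most $2^{-J}$ is a disjoint union of at most two intervals of each level $j\in[J,j_1]$ and at most two remainders. Each remainder $I'$ lies in an interval $I$ of level $j_1$. Since $0\le f_{I'}\le f_I$, we have $|S_t\bar f_{I'}|\le|S_t\bar f_I|+O(1)$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
The positivity assertions follow from Theorem \ref{thm:pos}, which is proved independently in Section \ref{sec:pos}.

Let $T_N=\lfloor\log\|q_N\|\rfloor$. Proposition \ref{prop:mart}(ii) for $f_1-\gamma$, together with Lemma \ref{lem:corr}, gives $T_N=N/\gamma+O(N^{2/3})$ almost surely. Now apply the same proposition to $\bar f_F$. Replacing $T_N$ by $N/\gamma$ changes the Brownian term by $O(N^{1/3}\log N)$. This proves (i).

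Apply Proposition \ref{prop:chain} along $T=2^i$, with $r=2\log\log T$. Almost surely, for all $J$,
\begin{equation}\label{eq:small}
\limsup_{N\to\infty}\ \sup_{\nu(I)\le2^{-J}}\frac{|\cE_N(\one_I)|}{\LL(N)}\ll2^{-J/11}.
\end{equation}
By (i), almost surely \eqref{eq:lil} holds for all rational step functions built from the intervals of any one level. It then holds for all real ones.

Given $F$ of bounded variation, define $F_J$ by freezing $F$ at one point of each interval of level $J$. If $F$ is monotone, the sets $\{F>c\}$ and $\{F_J>c\}$ differ by an interval of measure at most $2^{-J}$. Integrating over $c$, and using the Jordan decomposition in general, we see that $|\cE_N(F-F_J)|/\LL(N)$ is at most $\mathrm{TV}(F)$ times the supremum in \eqref{eq:small}. Also $\sigma(F-F_J)\to0$ by \eqref{eq:var}. This gives \eqref{eq:lil} for $F$. Both approximations are uniform over the functions $F=\one_I$, and for these there are only finitely many $F_J$ at each level. The formula for $D_N$ follows, proving (ii).

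For (iii), the finite-dimensional distributions converge by (i) and the Cram\'er--Wold device. Proposition \ref{prop:chain} with $T=\lceil2N/\gamma\rceil$ gives asymptotic equicontinuity in probability.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}

We now use Section \ref{sec:prob} only for Haar measure. Take $\delta$ small enough for both \eqref{eq:ee} and the hypothesis on $\mu$, and fix an integer $b\ge2$ with $\delta b\ge7\kappa\ell+1$. Let $\chi(s)=\min(1,\max(0,s))$. For a finite family $\mathcal H$ of functions with $\|f\|_*\ll1$, put
\[
Z_l=\max_{f\in\mathcal H}\max_{t\le l}|S_tf|.
\]
For every $\lambda$ we have $\|\chi(Z_l-\lambda)\|_*\ll|\mathcal H|\,le^{\kappa l}$. Hence \eqref{eq:ee} gives, for $t\ge bl$,
\begin{equation}\label{eq:transfer}
\mu\{\theta:Z_l(a_tu(\theta)\Z^d)\ge\lambda+1\}\le\mu_\X(Z_l>\lambda)+O(|\mathcal H|e^{-l}).
\end{equation}

\subsection{The upper bounds}
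Let $t_0=b$, $l_j=\lfloor t_j/b\rfloor$ and $t_{j+1}=t_j+l_j$. These sequences grow geometrically, so $\sum_j(\log l_j)^{-2}$ converges once the first few terms are omitted.

Let $\mathcal H=\{f\}$, where $\mu_\X(f)=0$. Combine \eqref{eq:transfer} with Proposition \ref{prop:mart}(i) for $r=2\log\log l_j$. By Borel--Cantelli, for $\mu$-almost every $\theta$,
\[
Z_{l_j}(a_{t_j}u(\theta)\Z^d)\le(3\varsigma(f)+o(1))\LL(l_j).
\]
Summing over the blocks gives
\begin{equation}\label{eq:upper}
\limsup_{T\to\infty}\frac{|S_Tf(u(\theta)\Z^d)|}{\LL(T)}\ll_b\varsigma(f).
\end{equation}
For $f=f_1-\gamma$ this shows that $N(T)\sim\gamma T$. For $f=\bar f_F$ it then gives the first bound of the theorem, by Lemma \ref{lem:corr}.

For the discrepancy, cut $[0,z_*]$ into $l_j$ intervals of equal $\nu$-measure. On the $j$-th block, let $\mathcal H$ consist of the $O(l_j^2)$ functions $\bar f_I$, where $I$ is a union of consecutive pieces. As in the proof of Proposition \ref{prop:chain}, the supremum over all intervals is at most $3Z_{l_j}+O(1)$. Now repeat the argument, using Proposition \ref{prop:chain} with $J=0$.

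\subsection{The lower bound}
Assume (EEW). Let $f=\bar f_F$ with $\varsigma(f)>0$, and let $\mathcal H=\{f\}$. For large $j$, put
\[
l_j=b^j,\qquad t_j=b^{j+1},\qquad \lambda_j=\tfrac12\varsigma(f)\LL(l_{j-1}).
\]
By Proposition \ref{prop:mart}(ii), $\mu_\X$-almost surely $Z_{l_j}\ge\lambda_j+1$ for infinitely many $j$. Therefore $\sum_j\mu_\X(\chi(Z_{l_j}-\lambda_j))=\infty$.

Let $\Phi_j$ be the minorant of $\chi(Z_{l_j}-\lambda_j)$ given by Lemma \ref{lem:smooth} with $\e=e^{-3\kappa l_j}$. Then
\[
\sum_j\mu_\X(\Phi_j)=\infty,\qquad \|\Phi_j\|_{C^\ell}\ll e^{3\kappa\ell l_j}.
\]
Put $Y_j(\theta)=\Phi_j(a_{t_j}u(\theta)\Z^d)\in[0,1]$. For $i<j$ we have $t_i\le l_j$, so $\|Y_i\|_{C^\ell}\ll e^{4\kappa\ell l_j}$. Using (EEW) with the weights $1$ and $Y_i$, we obtain
\[
\mu(Y_j)=\mu_\X(\Phi_j)+O(e^{-l_j}),\qquad \Cov_\mu(Y_i,Y_j)=O(e^{-l_j}).
\]
The partial sums of $\sum Y_j$ thus have means tending to infinity, and variances at most their means plus $O(1)$. By Chebyshev's inequality, $\sum Y_j=\infty$ almost surely.

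If $Y_j(\theta)>0$, then $|S_Tf(u(\theta)\Z^d)|>\lambda_j/2$ for some $T\in[t_j,2t_j]$. So the upper limit in \eqref{eq:upper} is at least $\varsigma(f)/(6b)$. Lemma \ref{lem:corr} completes the proof. \qed

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

If $F$ is almost everywhere constant, then $\bar f_F=0$ almost everywhere. Conversely, suppose that $\sigma(F)=0$. We may assume that $\nu(F)=0$ and that $F$ is right-continuous. Let $dF$ be its derivative, a finite signed measure on $(0,z_*)$. Extend $F$ by zero, and put
\[
f=f_F,\qquad H_K=\sum_{|k|\le K}f\circ a_k.
\]
By \eqref{eq:var}, the functions $H_K$ are bounded in $L^2(\mu_\X)$. By mixing, every weak limit point is $a_1$-invariant, hence constant, hence zero. Thus
\begin{equation}\label{eq:weak}
H_K\to0\quad\text{weakly in }L^2(\mu_\X).
\end{equation}
For a matrix $g$ with $\det g>0$, write $[g]=(\det g)^{-1/d}g\Z^d\in\X$.

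\subsection{The case \texorpdfstring{$m=n=1$}{m=n=1}}
After rescaling, both norms are the absolute value and $z_*=1$. For irrational $x,y\in(0,1)$, let
\[
g_{x,y}=\begin{pmatrix}1&x\\-y&1\end{pmatrix}.
\]
By the classical theory of continued fractions, the minimal vectors of $[g_{x,y}]$ come from the integer vectors $\pm(-p,q)$, with $p/q$ a convergent of $x$, and $\pm(q',p')$, with $p'/q'$ a convergent of $y$. We count $0/1$ as a convergent. The corresponding values of $\Theta$ are $\Theta_{p/q}(x,y)$ and $\Theta_{p'/q'}(y,x)$, where
\[
\Theta_{p/q}(x,y)=\frac{|qx-p|(q+py)}{1+xy}.
\]
Let $z=q^2|x-p/q|=\Theta_{p/q}(x,0)$, and let $\pm$ be the sign of $x-p/q$. Then
\begin{equation}\label{eq:inv}
\frac1{\Theta_{p/q}(x,y)}=\frac1z\pm\frac y{q(q+py)}.
\end{equation}
Define the measure $\omega=z^2\,dF(z)$ and the function
\[
U(x,y)=\sum_{p/q\text{ convergent of }x}\big(F(\Theta_{p/q}(x,y))-F(\Theta_{p/q}(x,0))\big).
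\]

\emph{Size of $U$.} If $\zeta$ lies between $z$ and $\Theta_{p/q}(x,y)$, then $|z-\zeta|\le yq^{-2}z\zeta$ by \eqref{eq:inv}. Also $|dx|=q^{-2}|dz|$. So each side of each fraction $p/q$ contributes at most
\begin{equation}\label{eq:frac}
yq^{-4}\min\big(\|dF\|,\ \|\omega\|/(1-y)\big)
\end{equation}
to $\|U(\cdot,y)\|_1$, where the norms of measures are total masses. In particular, the series converges absolutely in $L^1$.

Now restrict to $x<\e$. The fraction $0/1$ contributes at most $\e^2|dF|((0,\e))$. The other fractions satisfy $0<p/q\le2\e$, so they contribute $O(\sum_{q\ge1/(2\e)}\e q^{-3})=O(\e^3)$. Hence
\begin{equation}\label{eq:Usize}
\|U(\cdot,y)\|_1\ll y,\qquad \sup_y\int_0^\e|U(x,y)|\,dx=o(\e^2).
\end{equation}

\emph{Antisymmetry of $U$.} Let $\alpha,\beta$ be bounded functions on $(0,1)$ with integral zero. The map $(x,y,t)\mapsto a_t[g_{x,y}]$ sends Lebesgue measure on the unit cube to a measure of bounded density. By \eqref{eq:weak},
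\[
\iiint\alpha(x)\beta(y)H_K(a_t[g_{x,y}])\,dx\,dy\,dt\to0.
\]
We claim that the truncation in $H_K$ can be replaced by the conditions
\[
e^{-t}q<e^{K+1},\qquad e^{-t}|q'y-p'|\ge e^{-K}.
\]
Indeed, this moves the two ends of the time window by $\pm\frac12\log(1+xy)+o(1)$. Cut the unit square into small squares, on each of which these shifts are constant up to $\e$. The sum of $F\circ\Theta$ over the minimal vectors in a fixed time window has Haar mean zero. By mixing, the constant shifts therefore contribute $o(1)$, and the remaining windows of length $O(\e)$ contribute $O(\e)+o(1)$. This proves the claim.

With the new truncation, the terms $F(\Theta_{p/q}(x,0))$ integrate to zero against $\beta(y)$, and the terms $F(\Theta_{p'/q'}(y,0))$ integrate to zero against $\alpha(x)$. Subtracting them and letting $K\to\infty$ gives
\[
\iint\alpha(x)\beta(y)\big(U(x,y)+U(y,x)\big)\,dx\,dy=0.
\]
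So $U(x,y)+U(y,x)=\alpha_0(x)+\alpha_0(y)$ almost everywhere, for some $\alpha_0\in L^1$. Average over $y\in(0,\e)$. By \eqref{eq:Usize}, the left side tends to zero in $L^1(dx)$. So $\alpha_0$ is constant, and the constant is zero. Thus $U(x,y)=-U(y,x)$, and the second bound in \eqref{eq:Usize} gives
\begin{equation}\label{eq:oy}
\|U(\cdot,y)\|_1=o(y)\quad\text{along a sequence }y\to0.
\end{equation}

\emph{A contraction inequality.} Divide $U(x,y)\,dx$ by $y$, and let $y\to0$ along this sequence. By \eqref{eq:inv}, the term $0/1$ converges vaguely on $(0,1)$ to $-\omega$. The term $1/1$ is present only for $x>1/2$. On $(1/2,1)$ it converges vaguely to the reflection of $\omega|_{(0,1/2)}$. By \eqref{eq:frac}, the other terms have limiting total mass at most
\[
2\sum_{q\ge2}\frac{q-1}{q^4}\,\|\omega\|\le\frac14\|\omega\|.
\]
It follows from \eqref{eq:oy} that
\[
|\omega|((0,\tfrac12))\le\tfrac14\|\omega\|,\qquad
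|\omega|((\tfrac12,1))\le|\omega|((0,\tfrac12))+\tfrac14\|\omega\|.
\]
If $F$ has no jump at $1/2$, then $\|\omega\|\le\frac34\|\omega\|$, and so $F$ is constant.

\emph{There is no jump at $1/2$.} Put $x=3/8+sy$ with $0<s<1$. By \eqref{eq:oy}, $U(x,y)\to0$ in $L^1(ds)$. For small $y$, the convergents of $x$ are $0/1$, $1/2$, $1/3$, $2/5$ and $3/8$, followed by fractions whose denominators tend to infinity as $y\to0$. These later fractions contribute $o(1)$ in $L^1(ds)$, by \eqref{eq:frac}. So does $3/8$, because $F(0+)$ exists.

For each of the first four fractions, put $\Delta=|3/8-p/q|$ and $z_0=q^2\Delta$. Then
\[
z=z_0\pm q^2ys,\qquad \Theta_{p/q}(x,y)=z_0\pm q^2y(s-\Delta^2)+O(y^2).
\]
Up to sign, the corresponding term tends to $\one_{(0,\Delta^2)}(s)$ times the jump of $F$ at $z_0$. The four values of $\Delta$ are $3/8$, $1/8$, $1/24$ and $1/40$. They are distinct, so each jump vanishes. For $p/q=1/2$ we have $z_0=1/2$. This settles the case $m=n=1$.

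\subsection{Walls}
From now on $d\ge3$. We may assume that $m\ge2$. Indeed, suppose that $m=1$. For a minimal vector $(x,y)$, the conditions $\|y\|\ge1$ and $\|x\|<1$ are equivalent outside a fixed ball. Hence $S_Tf$ differs from the analogous sum over $e^{-nT}\le\|x\|<1$ by a function bounded in $L^2$, by Rogers' formula. So the latter sums are also bounded in $L^2$. Our assumptions $\nu(F)=\sigma(F)=0$ therefore persist when the two factors of $\R^d$ are exchanged.

We work with matrices $g$ of positive determinant, written $g=(A,B)$ with $A:\R^d\to\R^m$ and $B:\R^d\to\R^n$, and with Lebesgue measure $dg=dA\,dB$. On compact sets, the image of $dg$ under $g\mapsto[g]$ has bounded density. We say that $h\in\Z^d$ is minimal at $g$ if $gh$ is minimal in $g\Z^d$, and we write
\[
\Theta_g(h)=\|Ah\|^m\|Bh\|^n/\det g .
\]
The Euclidean norm of $h$ is denoted by $|h|$. We call $B$ \emph{generic} if $\|Bh\|\ne\|Bh'\|$ whenever $h\ne\pm h'$ in $\Z^d$. Almost every $B$ is generic.

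\begin{defn}
Let $v\in\Z^d$ be primitive and $g_0=(A_0,B_0)$. Let $\mathcal W$ be the set of $w\in\Z^d\setminus\{0,\pm v\}$ with $g_0w\in C_{g_0v}$. We call $g_0$ a \emph{contact point} for $v$ if $\mathcal W$ is non-empty and every $w\in\mathcal W$ satisfies
\[
\|A_0w\|=\|A_0v\|,\qquad A_0w\ne\pm A_0v,\qquad\|B_0w\|<\|B_0v\|.
\]
\end{defn}

Fix a contact point and a small product neighbourhood $\cU$ of it. Constants may now depend on $g_0$, and they remain valid when $\cU$ is shrunk. For $w\in\mathcal W$, put
\[
P_w=\R v+\R w,\qquad\psi_w(A)=\|Av\|-\|Aw\|,\qquad\Sigma_w=\{\psi_w=0\}.
\]
On $\cU$, the map $A$ is uniformly injective on each $P_w$, and $v$ is minimal exactly when $\max_w\psi_w<0$.

Choose a linear form $\zeta$ on $\R^n$ with $\zeta(B_0v)=1$ and $|\zeta(y)|\le\|y\|/\|B_0v\|$. Define $E:\R^d\to\R^m$ by $Eh=\zeta(B_0h)A_0v$. Then $Ev=A_0v$ and $\|Ew\|<\|A_0v\|$. So each $\psi_w$ increases at a definite rate in the direction $E$ near $A_0$. Consequently the \emph{wall}
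\[
\Sigma=\{\max_w\psi_w=0\}\subset\bigcup_w\Sigma_w
\]
is a Lipschitz graph in the direction $E$.

Define a Lipschitz function $\psi$ by $\psi(A+sE)=s$ for $A\in\Sigma$. Then $v$ is minimal exactly when $\psi<0$. In the coordinates $(A,s)$, Lebesgue measure is the product of $ds$ and a measure on $\Sigma$ equivalent to surface measure. The derivative $D\psi(A+sE)$ exists for almost every $A\in\Sigma$ and does not depend on $s$. A \emph{wall point} is a point $(A,B)\in\cU$ with $A\in\Sigma$.

For a general norm, other vectors may gain or lose minimality along the same wall. The next two lemmas control them.

\begin{lem}\label{lem:ties}
For almost every $A\in\Sigma_w$ near $A_0$, the following holds. If $h,h'\in\Z^d$ are linearly independent and $\|Ah\|=\|Ah'\|$, then either
\begin{enumerate}
\item[(a)] $h,h'\in P_w$; or
\item[(b)] one of $h\pm h'$ is parallel to one of $v\pm w$, and $\max_\pm\|A(v\pm w)\|=2\|Av\|$.
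\end{enumerate}
\end{lem}

\begin{proof}
Fix $h,h'$. We may discard the set $\{Ah=0\}$, which has codimension $m\ge2$. Let $\mathcal K$ be the set of tensors $\xi\otimes v-\xi'\otimes w$, where $\xi,\xi'$ are subgradients of the norm at $Av,Aw$. These subgradients have dual norm one. Define $\mathcal K'$ in the same way from $h,h'$. Both sets are compact and convex, and neither contains $0$. We regard their elements as linear forms in $A$.

Suppose that no element of $\mathcal K$ is proportional to an element of $\mathcal K'$. By separation, there are directions $E_1,E_2$ on which $\mathcal K$ is positive, with $\mathcal K'$ positive on $E_1$ and negative on $E_2$. These inequalities persist uniformly near $A$, by upper semicontinuity of subdifferentials. A small displacement $s_1E_1+s_2E_2$ therefore changes $\psi_w$ by $\gg|s_1|+|s_2|$ if $s_1s_2\ge0$. It changes $\|Ah\|-\|Ah'\|$ by $\gg|s_1|+|s_2|$ if $s_1s_2\le0$. So the common zeros of these two functions near $A$ lie on a Lipschitz graph of codimension two. Such points $A$ form a null subset of $\Sigma_w$.

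Otherwise, some tensor $\xi\otimes v-\xi'\otimes w$ is proportional to some $\xi_1\otimes h-\xi_1'\otimes h'$. If they have rank two, we get (a). If they have rank one, then $\xi'=\pm\xi$ and $\xi_1'=\pm\xi_1$, and we get (b).
\end{proof}

We shall use the following observation twice. Let $Z$ be a linear map of bounded norm, and let $h\ne\pm h'$ be non-zero integer vectors with $\|Zh'\|\gg|h'|$. Then
\begin{equation}\label{eq:sep}
1\ll\dist(h,\R h')+\big|\|Zh\|-\|Zh'\|\big|.
\end{equation}
To see this, write $h=\lambda h'+h''$ with $h''\perp h'$. Up to a constant, the right side bounds $\big||\lambda|-1\big|\,|h'|$. Hence it also bounds $\min_\pm|h\pm h'|$, which is at least $1$.

Call $h$ \emph{critical} at $g$ if it is not minimal at $g$, but is minimal at points arbitrarily close to $g$. If $h$ is not critical at $g$, then its minimality is constant near $g$.

\begin{lem}\label{lem:finite}
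At almost every wall point, each critical vector $h$ satisfies \textup{(a)} or \textup{(b)} for some $h'$ and $w$, and $\|Ah\|,\|Bh\|\gg1$. In particular, these vectors lie in a fixed finite set.
\end{lem}

\begin{proof}
We may assume that $B$ is generic, and that $A$ vanishes on no non-zero integer vector. A critical $h$ is primitive, so there is an integer vector $h'$, independent of $h$, with $gh'\in C_{gh}$. Then $\|Bh'\|<\|Bh\|$. Since $h$ is minimal at nearby points, $\|Ah'\|=\|Ah\|$. Thus Lemma \ref{lem:ties} applies.

In case (b), the lower bounds follow from $\|A(v\pm w)\|\gg1$ and $\|B(v\pm w)\|\gg1$. In case (a), we have $\|Ah\|\gg|h|\ge1$. By \eqref{eq:sep}, each of $h,h'$ is at distance $\gg1$ from the line spanned by the other. So $v$ is a combination of $h,h'$ with bounded coefficients, and $1\ll\|Bv\|\ll\|Bh\|$.

Finally, $\Theta_g(h)\le z_*$, so $\|Ah\|$ and $\|Bh\|$ are also bounded above.
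\end{proof}

Let $\cR\ni v$ be a finite set of pairwise non-parallel primitive vectors such that, at almost every wall point, all critical vectors lie in $\pm\cR$.

\subsection{Estimates at large times}
A \emph{plaque} is a set of the form
\[
\{(A,B+\eta A):\eta\in\mathrm M_{n\times m}(\R)\}\cap\cU .
\]
Both $A$ and $\det g$ are constant on a plaque. Let $f^{(k)}(g)=f(a_k[g])$, and let $\Omega_k(g)$ be the oscillation of $f^{(k)}$ on the plaque through $g$.

\begin{lem}\label{lem:future}
For $k\ge0$ and $\e>0$,
\[
\int_{\cU\cap\{|\psi|\le\e\}}\Omega_k\,dg\ll\e\,e^{-kn/(2m)}.
\]
\end{lem}

\begin{proof}
It suffices to integrate over a strip $|\psi_w|\le C\e$. This is a condition on $A|_{P_w}$ alone, and it has measure $O(\e)$. We may therefore assume that $k$ is large. Put $\rho=e^{-kn/m}$ and
\[
\cV(A)=\{h\in\Z^d:0<|h|\le Ce^k,\ \|Ah\|\le C\rho\}.
\]
For a suitable $C$, this set contains every vector counted by $f^{(k)}(A,B)$, and every non-zero vector in the box of such a vector. Since $\rho$ is small, each $h\in\cV(A)$ satisfies $\|Bh\|\asymp|h|$ and $\dist(h,P_w)\asymp|h|$.

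For a vector $h$ with this last property, use as coordinates $Ah$ and the restriction of $A$ to a hyperplane that contains $P_w$ and lies at distance $\asymp|h|$ from $h$. In these coordinates $dA$ has density $\asymp|h|^{-m}$. Hence
\begin{equation}\label{eq:count}
\int_{\rm strip}\#\cV(A)\,dA\ll\e\rho^m\sum_{0<|h|\le Ce^k}|h|^{-m}\ll\e .
\end{equation}

Along a plaque, $Bh$ moves by $O(\rho)$ for $h\in\cV(A)$. So the set of vectors counted is constant on the plaque through $(A,B)$, unless one of the following holds:
\begin{itemize}
\item $(\det g)^{-1/d}\|Bh\|$ is within $O(\rho)$ of $e^k$ or $e^{k+1}$, for some $h\in\cV(A)$;
\item $\big|\|Bh\|-\|Bh'\|\big|\ll\rho$, for some $h\ne\pm h'$ in $\cV(A)$.
\end{itemize}
Fix $A,h,h'$. The first condition holds on a set of $B$ of measure $O(\rho)$, since the function is homogeneous in $B$ of degree $m/d$. The second condition implies $\dist(h,\R h')\gg1$, by \eqref{eq:sep}. Let $e'$ be the unit vector along the component of $h$ orthogonal to $h'$, and fix $B$ on $(e')^\perp$. Then $Be'$ is confined to a bounded part of a convex shell of thickness $O(\rho)$. So this condition also has measure $O(\rho)$.

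The exceptional $B$ thus have measure
\[
\ll\min\big(1,\rho\,(\#\cV(A))^2\big)\le\rho^{1/2}\#\cV(A).
\]
By \eqref{eq:count}, they contribute $O(\e\rho^{1/2})$ to the integral.

At all other points,
\[
\Omega_k(g)\le\sum_{h\in\cV(A),\ |h|\asymp e^k}|dF|\big([\Theta_g(h)-C\rho,\Theta_g(h)+C\rho]\big).
\]
Fix $z\le z_*$ and $h$, and use the coordinates above. As $Ah$ varies over the ball of radius $C\rho$, with $B$ and the other coordinates fixed, $\det g$ changes by $O(\rho)$. So the condition $|\Theta_g(h)-z|\le C\rho$ confines $\|Ah\|^m$ to an interval of length $O(\rho e^{-kn})$. The corresponding subset of the strip has measure $O(\e\rho e^{-kd})$. Sum over the $O(e^{kd})$ vectors $h$, and integrate against $|dF|(z)$. The total is $O(\e\rho)$.
\end{proof}

\subsection{The jump across a wall}

\begin{prop}\label{prop:jump}
Suppose that $B_0$ is generic or that $\cR=\{v\}$. After shrinking $\cU$, there are measurable functions $c_h:\Sigma\to[-1,1]$, for $h\in\cR$, with $c_v=1$ and the following property. Put
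\[
J(A,B)=\sum_{h\in\cR}c_h(A)F(\Theta_{(A,B)}(h)),\qquad Q_\theta(A,B)=D\psi(A)[\theta B].
\]
On almost every plaque in the wall, and for every $\theta\in\Mat$, the function $JQ_\theta$ agrees almost everywhere with an affine function of $\eta$.
\end{prop}

\begin{proof}
In either case we can shrink $\cU$ so that, for each $h\in\cR$, the vector $Bh$ stays away from zero and the minimality of $h$ depends only on $A$.

Let $X$ be the vector field of the flow $(A+s\theta B,B)$. Let $Y_1,Y_2$ be the vector fields of two flows $(A,B+s\eta_iA)$. All these flows preserve $dg$ and $\det g$. Take $\chi_0\in C_c^\infty(\cU)$, and set
\[
R(s)=\max(0,1-|s|),\qquad\chi_1=Y_1Y_2\chi_0,\qquad
\varphi_\e=X\big(R(\psi/\e)\chi_1\big).
\]
Thus
\begin{equation}\label{eq:test}
\varphi_\e=\e^{-1}R'(\psi/\e)\,Q_\theta\,Y_1Y_2\chi_0+R(\psi/\e)\,XY_1Y_2\chi_0.
\end{equation}
We test \eqref{eq:weak} against $\varphi_\e$.

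\emph{Negative times.} We have $a_ku(s\theta)=u(e^{\kappa k}s\theta)a_k$. Write $X$ as a limit of difference quotients, and move these onto $f^{(k)}$. Since $f$ is regular,
\[
\Big|\int f^{(k)}\varphi_\e\,dg\Big|\ll e^{\kappa k}\qquad(k\le0),
\]
uniformly in $\e$.

\emph{Positive times.} We claim that $\varphi_\e$ has integral zero on almost every plaque. The function $\psi$ is constant on plaques, and $Q_\theta$ is affine on them. This deals with the first term of \eqref{eq:test}. For the second, use the identity
\[
XY_1Y_2=Y_1XY_2+Y_2[X,Y_1]+[[X,Y_1],Y_2].
\]
The field $[X,Y_1]$ comes from a block diagonal matrix, so the last bracket is a field of the same type as $Y_2$. Each term on the right is therefore a derivative along plaques, which proves the claim. Since $|\varphi_\e|\ll\e^{-1}$, Lemma \ref{lem:future} gives
\[
\Big|\int f^{(k)}\varphi_\e\,dg\Big|\ll e^{-kn/(2m)}\qquad(k\ge0),
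\]
again uniformly in $\e$.

For fixed $\e$, \eqref{eq:weak} says that the sum of these integrals over $k\in\Z$ is zero. Hence, uniformly in $\e$,
\begin{equation}\label{eq:middle}
\Big|\int H_K([g])\varphi_\e(g)\,dg\Big|\ll e^{-cK}.
\end{equation}

\emph{Bounded times.} For $h\in\cR$ and $A\in\Sigma$, put
\[
c_{h,\e}(A)=\e^{-1}\int R'(s/\e)\,\one\{h\text{ is minimal at }(A+sE,B_0)\}\,ds.
\]
These functions take values in $[-1,1]$, and $c_{v,\e}=1$. Choose a sequence $\e\to0$ along which they converge weak-$*$ to functions $c_h$.

Fix $K$ so large that, on $\cU$, all $h\in\cR$ lie in the time window of $H_K$. On $\cU$, the function $H_K([g])$ is a finite sum over pairs $\pm h$. Each term is the indicator of minimality of $h$, multiplied by
\[
F(\Theta_g(h))\,\one\{e^{-K}\le(\det g)^{-1/d}\|Bh\|<e^{K+1}\}.
\]
This factor is continuous at almost every wall point. Indeed, if $Ah\ne0$, then the level sets of $\|Bh\|$ are null in each plaque, and only countably many levels are exceptional. For $h\notin\pm\cR$, minimality is also locally constant at almost every wall point. Since $R'$ is odd, those $h$ contribute $o(1)$ to \eqref{eq:middle} as $\e\to0$. The second term of \eqref{eq:test} contributes $O_K(\e)$.

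By dominated convergence and the choice of the sequence, the integral in \eqref{eq:middle} tends to
\[
\int_\Sigma\int J\,Q_\theta\,Y_1Y_2\chi_0\,dB\,dA .
\]
This does not depend on $K$, so it is zero. As $\chi_0,\eta_1,\eta_2$ are arbitrary, all second distributional derivatives of $JQ_\theta$ along plaques vanish. Fubini's theorem and linearity in $\theta$ finish the proof.
\end{proof}

\subsection{Analyticity}

\begin{lem}\label{lem:contact}
For every $z\in(0,z_*)$ there is a contact point $g_0$, for some $v$, with $B_0$ generic and $\Theta_{g_0}(v)=z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:range}, some $v$ is minimal at some $g_1=(A_1,B_0)$ with $\Theta_{g_1}(v)=z$. Along a suitable line $(A_1+s\theta B_0,B_0)$, the value of $\Theta$ is strictly increasing. By a small perturbation and the intermediate value theorem, we may therefore assume that $B_0$ is generic. Consider
\[
\mathcal M=\{A:Av=A_1v,\ \det(A,B_0)=\det g_1\}.
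\]
Restrict $A$ to $\ker B_0$ and to a complement of $\ker B_0$ containing $v$. This identifies $\mathcal M$ with the connected manifold $\SL_m(\R)\times\R^{m(n-1)}$. It also shows that, for $w\notin\R v$, the map $A\mapsto Aw$ is a submersion from $\mathcal M$ to $\R^m$ with dense image.

Let $\mathcal W_0$ be the set of non-zero $w\in\Z^d$ with $\|B_0w\|<\|B_0v\|$. It is non-empty by Minkowski's theorem, and it contains no multiple of $v$. So $\mathcal M$ has a non-empty open subset on which $v$ is minimal, and another on which it is not. The sets $\{Aw=\pm Av\}$, for $w\in\mathcal W_0$, are countably many submanifolds of codimension $m\ge2$. By transversality, some path from the first open set to the second avoids all of them. The first point of this path at which $v$ is not minimal is a contact point.
\end{proof}

\begin{lem}\label{lem:analytic}
The function $F$ agrees almost everywhere on $(0,z_*)$ with a real-analytic function.
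\end{lem}

\begin{proof}
Fix $z$, and apply Proposition \ref{prop:jump} at the point given by Lemma \ref{lem:contact}. Define $\theta_0y=\zeta(y)A_0v$, so that $\theta_0B_0=E$. Then $Q_{\theta_0}(A,B_0)=1$, and $Q_{\theta_0}\ge1/2$ near $g_0$. So, for almost every wall point $(A,B)$ near $g_0$, the function
\[
\eta\mapsto J(A,B+\eta A)=\sum_{h\in\cR}J_h(\eta Ah)
\]
agrees almost everywhere with an analytic function on a ball of fixed radius. Here
\[
J_h(y)=c_h(A)\,F\big(\|Ah\|^m\|Bh+y\|^n/\det g\big).
\]

For almost every $A\in\Sigma_w$, the vectors $Av$ and $Ah$ are independent for all $h\in\cR\setminus\{v\}$. This follows from injectivity if $h\in P_w$, and from Fubini's theorem otherwise. Choose linear forms $\zeta_h$ on $\R^m$ with $\zeta_h(Ah)=0$ and $\zeta_h(Av)=1$.

For each $h\ne v$, differentiate once in the direction $y_h\otimes\zeta_h$, in the sense of distributions, where $y_h\in\R^n$ is arbitrary. This removes every term except the one for $v$. We conclude that all partial derivatives of $J_v$ of order $\#\cR-1$ are analytic. So $J_v$ agrees almost everywhere with an analytic function on a ball of fixed radius about $0$.

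Now let $Bh+y$, with $h=v$, run along almost any ray from the origin that passes close to $Bv$. We find that $F$ agrees almost everywhere with an analytic function on an interval of fixed length about $\Theta_{(A,B)}(v)$. This interval contains $z$ when $(A,B)$ is close enough to $g_0$.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{lem:analytic}, it remains to show that $F$ is almost everywhere constant on some interval. We do this by constructing a wall with $\cR=\{v\}$.

First, there are unit vectors $x,x'\in\R^m$ with
\begin{equation}\label{eq:pair}
1<\|x+x'\|<2,\qquad1<\|x-x'\|<2.
\end{equation}
To find them, work in a plane, and use continuity to choose unit vectors with $\|x+x'\|=\|x-x'\|$. The common value lies in $[1,2]$. If it is $2$, the unit ball of the plane is the parallelogram with vertices $\pm x,\pm x'$. If it is $1$, the same holds for the pair $x+x',x-x'$. In these two cases the plane is isometric to $\R^2$ with the maximum norm, and we take $(1,\frac12)$ and $(-\frac12,1)$ instead.

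For integers with $|i|\ge|j|\ge1$, we have
\[
\|ix+jx'\|\ge|i|\min_\pm\|x\pm x'\|-(|i|-|j|)>1,
\]
and symmetrically for $|j|\ge|i|\ge1$. So $\pm x$ and $\pm x'$ are the only non-zero vectors of $\Z x+\Z x'$ of norm at most $1$.

Let $v,w$ be the first two standard basis vectors of $\Z^d$. Set $g_0v=(x,y)$ for some $y\ne0$, and $g_0w=(x',0)$. Take the remaining columns of $g_0$ to be a large multiple of a basis of a complement, with $\det g_0>0$. Then $g_0$ is a contact point with $\mathcal W=\{\pm w\}$, and $\Theta_{g_0}(v)\in(0,z_*)$.

By \eqref{eq:pair}, alternative (b) does not occur near $g_0$. By Lemma \ref{lem:finite}, at almost every wall point a critical vector $h$ lies in $P_w$ and satisfies $\|Bh\|\gg1$. After shrinking $\cU$, this gives $\|Bh\|>\|Bw\|$. Since $h$ is minimal at nearby points, $\|Ah\|\le\|Aw\|$. Hence $h=\pm v$, and we may take $\cR=\{v\}$.

Here $\psi$ depends only on $Av$ and $Aw$. So, for almost every $A\in\Sigma$, there are linear forms $\xi,\xi'$ with
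\[
D\psi(A)[E']=\xi(E'v)+\xi'(E'w).
\]
We have $\xi'\ne0$, because $|\psi|\asymp|\psi_w|$ and dilating $Aw$ changes $\psi_w$ at a linear rate. Choose $\eta_0$ with $\eta_0Av=0$ and $\eta_0Aw\ne0$. Then choose $\theta$ with $\xi'(\theta\eta_0Aw)\ne0$.

By Proposition \ref{prop:jump}, on almost every plaque the function
\[
\eta\mapsto J_v(\eta Av)\,Q_\theta(A,B+\eta A)
\]
is affine. Its derivative in the direction $\eta_0$ is $\xi'(\theta\eta_0Aw)\,J_v(\eta Av)$, which must therefore be constant. So $F$ is almost everywhere constant on an interval, and hence on $(0,z_*)$. This proves Theorem \ref{thm:pos}. \qed

\begin{thebibliography}{99}

\bibitem{AG} G. Aggarwal and A. Ghosh, \emph{The Doeblin--Lenstra conjecture: effective results and central limit theorems}, arXiv:2507.19084.

\bibitem{AG2} G. Aggarwal and A. Ghosh, \emph{L\'evy--Khintchine theorems: effective results and central limit theorems}, arXiv:2504.20718.

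\bibitem{AG3} G. Aggarwal and A. Ghosh, \emph{Generalized L\'evy--Khintchine theorems and a conjecture of Y. Cheung}, arXiv:2408.15683.

\bibitem{BHZ1} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. 39 (2026), 587--623.

\bibitem{BHZ2} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019), 1371--1437.

\bibitem{BJW} W. Bosma, H. Jager and F. Wiedijk, \emph{Some metrical observations on the approximation by continued fractions}, Indag. Math. 45 (1983).

\bibitem{CC} Y. Cheung and N. Chevallier, \emph{L\'evy--Khintchin theorem for best simultaneous Diophantine approximations}, arXiv:1906.11173.

\bibitem{Do} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004).

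\bibitem{DFV} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, arXiv:1605.00311.

\bibitem{Fr} D. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975).

\bibitem{Go} M. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).

\bibitem{KK} A. Katok and A. Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996).

\bibitem{KM1} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. (2) 171 (1996).

\bibitem{KM2} D. Kleinbock and G. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in: Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem{KMi} D. Kleinbock and S. Mirzadeh, \emph{Dimension estimates for the set of points with non-dense orbit in homogeneous spaces}, Math. Z. 295 (2020).

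\bibitem{KSW} D. Kleinbock, R. Shi and B. Weiss, \emph{Pointwise equidistribution with an error rate and with respect to unbounded functions}, Math. Ann. 367 (2017).

\bibitem{LB} S. Le Borgne, \emph{Principes d'invariance pour les flots diagonaux sur $\SL(d,\R)/\SL(d,\Z)$}, Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002).

\bibitem{Li} S. Li, \emph{The invariance principle for inhomogeneous Diophantine approximations}, arXiv:2606.31008.

\bibitem{Ph} W. Philipp, \emph{Limit theorems for lacunary series and uniform distribution mod 1}, Acta Arith. 26 (1975).

\bibitem{PS} W. Philipp and O. Stackelberg, \emph{Zwei Grenzwerts\"atze f\"ur Kettenbr\"uche}, Math. Ann. 181 (1969).

\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).

\bibitem{Sa} J. Samur, \emph{A functional central limit theorem in Diophantine approximation}, Proc. Amer. Math. Soc. 111 (1991), 901--911.

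\bibitem{Sh} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.

\bibitem{SW} U. Shapira and B. Weiss, \emph{Geometric and arithmetic aspects of approximation vectors}, preprint, 2022.

\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).

\bibitem{SiW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019).

\bibitem{St} V. Strassen, \emph{Almost sure behavior of sums of independent random variables and martingales}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol.~II, 1967.

\end{thebibliography}
\end{document}
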